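# Limit laws for the depth of random circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a uniform random circuit each new gate chooses $k\ge2$ parents among the earlier gates. Its height, and the longest and shortest paths from a gate to the root, were known to first order. We determine their asymptotic distributions. In particular, the height is within $o(1)$ in total variation of $\lfloor ke\log n-\frac32\log\log n+\xi+G\rfloor$, where $G$ is a Gumbel variable and $\xi$ is an independent finite random shift. The depth profile converges almost surely to a randomly shifted travelling wave. The limit laws for height and longest path hold for every scaled attachment rule with a bounded density, and for preferential attachment.

## 1. Introduction

### 1.1 Previous results

Fix $k\ge2$. In the *uniform random circuit*, vertex $0$ is the root and each vertex $n\ge1$ chooses $k$ independent uniform parents in $\{0,\dots,n-1\}$. Let $D_n$ (the *depth*) and $S_n$ (the *distance*) be the lengths of the longest and shortest directed paths from $n$ to $0$. The *height* is $H_n=\max_{i\le n}D_i$. Let $\sigma<1<\lambda$ be the two roots of $x\log(ke/x)=1$.

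Díaz et al. [9] asked for the height, which is the time needed to evaluate the circuit in parallel. To my knowledge, the best previous results are the following laws of large numbers, in probability.

- $H_n\sim ke\log n$ (Tsukiji and Xhafa [16]; see also Arya, Golin and Mehlhorn [3]).
- $S_n\sim\max_{i\le n}S_i\sim\sigma\log n$ (Devroye and Janson [8]).
- $D_n\sim\lambda\log n$ and $\min_{n/2\le i\le n}D_i\sim(1-1/k)\lambda\log n$ (Broutin and Fawzi [6]).

Broutin and Fawzi also treat parents distributed as $\lfloor nX\rfloor$, where $X$ has a bounded density. They close by asking when results on branching random walks can be transferred to such models, in which paths merge. See [7] for recent work on other parameters.

D'Souza, Krapivsky and Moore [10] predicted travelling-wave profiles from mean-field equations. For preferential attachment, Evans, Calmon and Vasiliauskaite [11] gave a greedy lower bound and simulations for the longest path. For trees ($k=1$), heights are known up to tight errors [1, 15], but in a tree each vertex has only one path to the root.

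### 1.2 New results

Write $\simeq$ when the total variation distance between two laws tends to $0$. Throughout, $G$ is independent of everything else, with $\mathbb P(G<y)=\exp(-e^{-y})$.

**Theorem 1.** *For the uniform random circuit there are almost surely finite random variables $\xi_1,\dots,\xi_4$ such that*

(a) $H_n\simeq\big\lfloor ke\log n-\tfrac32\log\log n+\xi_1+G\big\rfloor$;

(b) $D_n\simeq\big\lfloor \lambda\log n+\tfrac{\lambda}{\lambda-1}\big(-\tfrac32\log\log n+\xi_2+G\big)\big\rfloor$;

(c) $S_n\simeq\big\lceil \sigma\log n+\tfrac{\sigma}{1-\sigma}\big(\tfrac32\log\log n-\xi_3-G\big)\big\rceil$;

(d) $\min_{n/2\le i\le n}D_i\simeq\big\lceil(1-\tfrac1k)\lambda\log n-\tfrac{3\lambda}{2(\lambda-1)}\log\log n-\tfrac\lambda k(\xi_4+G)\big\rceil$;

(e) $\max_{i\le n}S_i=\sigma\log n+\big(\tfrac{3\sigma}{2(1-\sigma)}+\tfrac1{\log k}\big)\log\log n+O_{\mathbb P}(1)$;

(f) *almost surely, $j^{-3/(2(\lambda-1))}e^{-j/\lambda}\,\#\{i\ge0:D_i=j\}$ converges to a limit in $(0,\infty)$ as $j\to\infty$.*

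Parts (a)–(c) are instances of a general theorem. Let $X\in(0,1)$ have a density bounded by $b$, and let $\rho\in(0,1]$. The **$(k,X,\rho)$-circuit** has parent maps $\pi_1,\dots,\pi_k$, with $\pi_\ell(0)=0$ by convention. Independently for each $n\ge1$ and $\ell\le k$, draw $i=\lfloor nX\rfloor$. With probability $\rho$ set $\pi_\ell(n)=i$. Otherwise set $\pi_\ell(n)=\pi_{\ell'}(i)$ for a uniform $\ell'\le k$. Depths and distances are defined as before, with $D_0=S_0=0$. Let $\mathcal F_n$ be the finite $\sigma$-field generated by the parents of $1,\dots,n$.

The case $\rho=1$ is the whole class studied in [6]. If $X$ is uniform and $\rho<1$, parents are chosen with probability proportional to in-degree plus $k\rho/(1-\rho)$, counting $k$ loops at the root. This is Price's preferential attachment model in its copying form (compare [12]). The value $\rho=\frac12$ gives the Barabási–Albert rule.

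Let $\mu_0$ be the density of $-\log X$, so that $\mu_0(y)\le be^{-y}$. Let $Y$ have density $\mu=\sum_{r\ge1}\rho(1-\rho)^{r-1}\mu_0^{*r}$, and put
$$K(s)=\log\big(k\,\mathbb Ee^{-sY}\big),\qquad \kappa_D(s)=K(s),\quad \kappa_H(s)=K(s-1),\quad \kappa_S(s)=K(-s).$$
We use $\kappa_S$ only when $X$ is uniform. For each of these three functions, let $\theta>0$ solve $\theta\kappa'(\theta)=\kappa(\theta)$, and put $\gamma=-\kappa(\theta)/\theta$. Section 2 shows that these constants exist and defines positive random variables $Z_D,Z_S$. We take these independent of the circuit.

**Theorem 2.** *There are random variables $W_H,W_D$ and, for uniform $X$, $W_S$, which are functions of the infinite $(k,X,\rho)$-circuit and lie almost surely in $(0,\infty)$, such that the following hold.*

(i) $\displaystyle H_n\simeq\Big\lfloor\frac{\theta_H\log n-\frac32\log\log n+\log W_H+G}{\theta_H\gamma_H}\Big\rfloor.$

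(ii) $\displaystyle D_n\simeq\Big\lfloor\frac{\theta_D\log n-\frac32\log\log n+\log (W_DZ_D)+G}{\theta_D\gamma_D}\Big\rfloor.$

(iii) *For uniform $X$,* $\displaystyle S_n\simeq\Big\lceil\frac{\theta_S\log n+\frac32\log\log n-\log (W_SZ_S)-G}{\theta_S|\gamma_S|}\Big\rceil.$

*Moreover, (ii) and (iii) hold almost surely for the conditional law of the left side given $\mathcal F_{n-1}$, with $W_D$ or $W_S$ held fixed on the right.*

For uniform $X$, the variable $Y$ is exponential with rate $\rho$. Direct computation gives
$$\theta_D=\rho(\lambda-1),\quad \gamma_D=\frac1{\rho\lambda};\qquad \theta_S=\rho(1-\sigma),\quad \gamma_S=-\frac1{\rho\sigma};\qquad \theta_H=h_\rho+1-\rho,\quad \gamma_H=\frac1{h_\rho},$$
where $h_\rho\log(h_\rho/(k\rho e))=1-\rho$. Taking $\rho=1$ yields Theorem 1(a)–(c). Taking $\rho<1$ yields limit laws for preferential attachment, including the leading constants $\rho\lambda$ and $h_\rho$ for longest paths.

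In the uniform circuit, the fraction of vertices $i<n$ with $D_i<j$ equals $\mathbb P(D_n\le j\mid\mathcal F_{n-1})^{1/k}$, and similarly for distances. So the last sentence of Theorem 2 gives almost sure convergence of the empirical profiles to travelling waves.

The random shifts are constructed as limits, and we do not compute their laws explicitly.

### 1.3 Method

For $D_n$ and $S_n$, we show that the random profile solves a recursion of Fisher–KPP type up to exponentially small errors. We then prove that convergence to a wave, in the sense of Bramson [5], survives such errors.

The height is decided by a few vertices, so it needs a different argument. We build a product in the spirit of the multiplicative martingales of branching Brownian motion [13]. Merging paths destroy the martingale property, but the resulting drift is summable.

## 2. Preliminaries

### 2.1 Branching random walks

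Consider a branching random walk with positions $V(v)$, and let $\kappa(s)=\log\mathbb E\sum_{|v|=1}e^{-sV(v)}$. Call it *regular* if:

- its offspring intensity is absolutely continuous, with total mass in $(1,\infty]$;
- $\theta\kappa'(\theta)=\kappa(\theta)$ for some $\theta>0$;
- $\sum_{|v|=1}e^{-sV(v)}$ has a finite moment of some order greater than one, for all $s$ near $\theta$.

Put
$$\gamma=-\kappa(\theta)/\theta,\qquad m_r=\gamma r+\tfrac3{2\theta}\log(r+1),\qquad M_r=\min_{|v|=r}V(v).$$
Then
$$m_{r+j}-m_r\le m_j,\qquad \lim_{r\to\infty}(m_{r+j}-m_r)=\gamma j,\qquad \kappa(s)+\gamma s=O((s-\theta)^2).\tag{1}$$

For a regular walk, $\theta(V(v)-\gamma|v|)$ satisfies the hypotheses of Aïdékon [2] and Madaule [14]. We use three of their results, numbered as in the arXiv versions.

**(B1)** [2, Theorem 1.1 and Proposition 1.3]. There is a finite random variable $Z\ge0$, a constant multiple of the derivative martingale limit, which is positive on survival. With $\phi(z)=1-\mathbb Ee^{-zZ}$,
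$$\mathbb P(M_r\le m_r+x)\to\phi(e^{\theta x}).$$
Moreover $\phi(z)\sim c\,z\log(1/z)$ as $z\downarrow0$, for some $c>0$.

**(B2)** [14, Proposition 2.1]. For $s>\theta$, the sum $\mathcal W_r=\sum_{|v|=r}e^{s(m_r-V(v))}$ satisfies $\mathbb P(\mathcal W_r\ge e^{sy})\le C(1+y)e^{-\theta y}$ for all $r,y\ge0$.

**(B3)** [14, Theorem 1.1]. The point process $\sum_{|v|=r}\delta_{V(v)-m_r}$ converges in law for the vague topology. Given $Z$, the limit is a Poisson process of intensity $c'Ze^{\theta y}dy$, with $c'>0$, in which each atom is replaced by an independent translate of a nonempty point process $\mathcal D$.

By (B2), $\sup_r\mathbb E\mathcal W_r^{a/s}<\infty$ for $0<a<\theta$. Hence, for all $r\ge0$ and real $x$,
$$\mathbb P(M_r\le m_r+x)\le\mathbb E[1\wedge e^{sx}\mathcal W_r]\le C_{a,s}\,e^{ax}.\tag{2}$$

### 2.2 Three walks

The *$D$-walk* has $k$ children with independent steps distributed as $Y$. The *$S$-walk* has $k$ children with independent steps distributed as $-Y$.

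For the *$H$-walk*, let $\nu(dy)=e^y\mu_0(y)dy$. The offspring are produced in rounds. Round one is a Poisson process of intensity $k\rho\nu$. Each point of a round contributes to the next round an independent Poisson process of intensity $(1-\rho)\nu$, translated to that point. The children are the points of all rounds. Their intensity is $ke^y\mu(y)dy$.

These walks have transforms $\kappa_D,\kappa_S,\kappa_H$. We check that they are regular.

The function $K(s)-sK'(s)$ equals $\log k$ minus the relative entropy, with respect to $\mu$, of the law proportional to $e^{-sy}\mu(y)dy$. As $s\to\infty$ this law tends to a point mass. So the function decreases strictly from $\log k$ to $-\infty$ on $[0,\infty)$. Also $0<-K'(s)\le\mathbb EY$. It follows that $\theta_D>0$ and $\theta_H>1$ exist, and that $\gamma_D,\gamma_H>0$. For uniform $X$ we have $\theta_S=\rho(1-\sigma)<\rho$.

The moment condition is clear for the $D$- and $S$-walks. For the $H$-walk, let $a_r$ be the sum of $e^{-y}$ over round $r$. Then
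$$\mathbb Ea_r=k\rho(1-\rho)^{r-1},\qquad \mathbb Ea_1^2<\infty,\qquad \mathbb Ea_{r+1}^2\le(1-\rho)^2\mathbb Ea_r^2+(1-\rho)\mathbb Ea_r.$$
Thus $\sum_ra_r\in L^2$, which suffices because $\theta_H>1$.

### 2.3 Single paths

For a word $\mathbf l\in[k]^j$, let $\pi_{\mathbf l}(n)$ be the vertex reached from $n$ by following the indicated parents. Tracing it, including the copying steps, visits strictly decreasing labels until $0$ is reached. So each draw is fresh, and we may couple so that
$$ne^{-V_j}-I_j\le\pi_{\mathbf l}(n)\le ne^{-V_j}.\tag{3}$$
Here $I_j$ is a sum of $j$ independent geometric variables with parameter $\rho$, and $V_j$ is the sum of $I_j$ independent copies of $-\log X$. Thus $V_j$ is a sum of $j$ independent copies of $Y$.

## 3. A stability theorem for fronts

In this section, fix a regular walk with $k$ children whose steps are independent with a density $\mu$ on $\mathbb R$. For $u:\mathbb R\to[0,1]$ define
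$$Tu=f(\mu*u),\qquad f(z)=1-(1-z)^k.$$
By the branching property,
$$T^ru(t)=1-\mathbb E\prod_{|v|=r}\big(1-u(t-V(v))\big).$$
The operator $T$ is monotone. Since $f$ is increasing and concave with $f(0)=0$, we have $|f(z)-f(z')|\le f(|z-z'|)$. Therefore
$$|T^ru-T^r\tilde u|\le T^r|u-\tilde u|.\tag{4}$$
By (2), for $s>\theta$,
$$u(t)\le e^{s(t-y)}\text{ for all }t\quad\Longrightarrow\quad T^ru(m_r+x)\le C_se^{\theta(x-y)/2}\text{ for all }r,x.\tag{5}$$

**Lemma 3.** *Let $g:\mathbb R\to[0,1]$ be continuous, with $g(t)\le Ce^{st}$ for some $s>\theta$. There is $\omega(g)\in[0,\infty)$, positive unless $g\equiv0$, such that $T^rg(m_r+x)\to\phi(\omega(g)e^{\theta x})$ locally uniformly in $x$.*

*Proof.* For compactly supported $g$, pointwise convergence follows from (B3), with
$$\omega(g)=c'\int e^{\theta y}\,\mathbb E\Big[1-\prod_{z\in\mathcal D}(1-g(-y-z))\Big]dy.$$
This is positive unless $g\equiv0$.

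In general, take continuous compactly supported $g_R\uparrow g$ with $g_R=g$ on $[-R,R]$. For $s'\in(\theta,s)$ we have $0\le g(t)-g_R(t)\le e^{s'(t-y_R)}$, where $y_R\to\infty$. By (4) and (5), convergence holds with $\omega(g)=\lim_R\omega(g_R)$.

The limit function tends to $0$ as $x\to-\infty$, by (5). So $\omega(g)<\infty$. Convergence is locally uniform because the functions $Tu$, with $0\le u\le1$, are uniformly equicontinuous. ∎

Below we use the test function $g_0(t)=\frac12\min(1,t_+)$.

**Proposition 4.** *Let $u_j:\mathbb R\to[0,1]$ be uniformly equicontinuous. Assume:*

(A) *For some $\delta,\varepsilon>0$ and all large $j$, $|u_{j+1}(t)-Tu_j(t)|\le e^{-\delta j}$ whenever $|t-\gamma j|\le\varepsilon j$.*

(B) *For each rational $s>\theta$ close enough to $\theta$, $u_j(t)\le e^{st+j\kappa(s)+o(j)}$ uniformly in $t$.*

(C) *For each $\eta>0$ there are infinitely many $j$ with $u_j\ge\frac12$ on $[(\gamma+\eta)j,\infty)$.*

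*Then there is $w\in(0,\infty)$ such that $u_j(m_j+x)\to\phi(we^{\theta x})$ locally uniformly.*

*Proof.* Let $E_j=|u_{j+1}-Tu_j|$. Shrink $\varepsilon$ so that $(\theta+1)\varepsilon\le\delta/2$. Take $h>0$ small with $\theta+2h$ rational, and put $s=\theta+h$. Write $t=\gamma j+x$. For large $j$ there are three cases.

- If $x\ge\varepsilon j$, then $E_j(t)\le1\le e^{sx-\theta\varepsilon j}$.
- If $|x|\le\varepsilon j$, then (A) gives $E_j(t)\le e^{sx-\delta j/2}$.
- If $x\le-\varepsilon j$, use $E_j\le u_{j+1}+k\mu*u_j$. By (B) and (1),
$$E_j(t)\le e^{(s+h)x+O(h^2)j+o(j)}\le e^{sx-h\varepsilon j/2}.$$

So there is $c>0$ such that $E_j(t)\le e^{s(t-\gamma j-2cj)}$ for all $t$ and all large $j$.

Now telescope, using (4), (5) and $m_n-m_{n-j-1}\le m_{j+1}=\gamma j+O(\log j)$. For large $J$ and all $n>J$,
$$|u_n-T^{n-J}u_J|(m_n+x)\le\sum_{j=J}^{n-1}T^{n-j-1}E_j(m_n+x)\le Ce^{\theta(x-cJ)/2}.\tag{6}$$
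The constant $C$ is independent of $n,J,x$.

By Lemma 3 and (1), $T^{n-J}u_J(m_n+x)\to\phi(w_Je^{\theta x})$, where $w_J=\omega(u_J)e^{\theta\gamma J}$. Let $w\in[0,\infty]$ be a limit point of $(w_J)$, and set $\phi(\infty)=1$. Then (6) gives $u_n(m_n+x)\to\phi(we^{\theta x})$ for each $x$. Equicontinuity makes this locally uniform.

In (6), fix $J$, let $n\to\infty$, and then let $x\to-\infty$. This shows that $w<\infty$.

Finally, take $\eta=c/2$ and a large $J$ as in (C). Then $u_J\ge g_0(\cdot-(\gamma+\eta)J)$. Applying (6) at $x=\eta J$ gives
$$\phi(we^{\theta\eta J})\ge\phi(\omega(g_0))-Ce^{-\theta cJ/4}>0.$$
Hence $w>0$. ∎

## 4. Depth and distance: proof of Theorem 2(ii) and (iii)

For $j\ge-1$, let $A_j=\{i:D_i\ge j\}$ in the depth case and $A_j=\{i:S_i\le j\}$ in the distance case. In both cases, a vertex $n\ge1$ belongs to $A_j$ exactly when one of its parents belongs to $A_{j-1}$.

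Put $p(v,i)=\mathbb P(\lfloor vX\rfloor=i)\le b/v$, and define
$$\alpha_j(i)=\rho\mathbf 1\{i\in A_j\}+\frac{1-\rho}k\sum_{\ell=1}^k\mathbf 1\{\pi_\ell(i)\in A_j\},$$
$$U_j(t)=\sum_{i\ge0}p(e^t,i)\alpha_j(i),\qquad u_j=f(U_{j-1}).$$
For $n\ge1$,
$$\mathbb P(\pi_\ell(n)\in A_j\mid\mathcal F_{n-1})=U_j(\log n),\qquad \mathbb P(n\in A_j\mid\mathcal F_{n-1})=u_j(\log n).\tag{7}$$
The function $U_j$ is the convolution of $\mu_0$ with $t\mapsto\alpha_j(\lfloor e^t\rfloor)$. So the $u_j$ are uniformly equicontinuous.

In this section constants $C$ may be random. They are almost surely finite and do not depend on $j$ or $t$.

**Lemma 5.** *There is $\delta>0$ such that almost surely*
$$|u_{j+1}(t)-f(\mu*u_j)(t)|\le Ce^{-\delta t}\qquad(j\ge0,\ t\in\mathbb R).$$

*Proof.* Let $F_j=\rho u_j+(1-\rho)U_j$. Put $\bar F_j(t)=F_j(\log\lfloor e^t\rfloor)$ for $t\ge0$, and $\bar F_j(t)=F_j(t)$ for $t<0$.

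*Step 1: noise.* By (7),
$$\mathcal E_j(t)=\sum_{i\ge1}p(e^t,i)\big(\alpha_j(i)-F_j(\log i)\big)$$
is a sum of martingale differences. Since $\sum_ip(e^t,i)^2\le be^{-t}$, Azuma's inequality gives
$$\mathbb P\big(|\mathcal E_j(t)|>e^{-t/3}\big)\le2\exp(-e^{t/3}/2b).$$

Consider $t\in[N,N+1]$. For $j>i$ the value $\alpha_j(i)$ is deterministic, because $S_i\le D_i\le i$. So $\mathcal E_j(t)=0$ when $j>e^{N+1}$. Each map $t\mapsto p(e^t,i)$ is $2b$-Lipschitz, so $\mathcal E_j$ is $2be^{N+1}$-Lipschitz on this interval.

Take a union bound over $j$ and over a grid of mesh $e^{-2N}$, and apply Borel–Cantelli. The region $e^tX<1$ contributes at most $be^{-t}$. We obtain
$$|U_j-\mu_0*\bar F_j|(t)\le Ce^{-t/3}\qquad(j\ge0,\ t\in\mathbb R).\tag{8}$$

*Step 2: rounding.* Fix $\zeta>0$. Let $L\le1/\zeta$ be the least constant such that
$$|U_j(t)-U_j(t-h)|\le L(h+e^{-t/3}+\zeta)\qquad\text{for all }j,t\text{ and }0\le h\le1.$$
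The same inequality holds for $F_j$ with constant $kL$. Rounding moves $t\ge0$ by at most $\min(1,2e^{-t})$, so
$$|\bar F_j-F_j|(t)\le kL(3e^{-t/3}+\zeta).\tag{9}$$
Hence the inequality defining $L$ holds for $\bar F_j$ with constant $9kL$.

Write $\mu_0=\mu_1+\mu_2$, with $\mu_1\in C_c^1(0,\infty)$ and $\int_0^\infty|\mu_2(y)|e^{y/3}dy\le1/(18k)$. The function $\mu_1*\bar F_j$ is $\|\mu_1'\|_1$-Lipschitz. The function $\mu_2*\bar F_j$ satisfies the inequality defining $L$ with constant $L/2$. So (8) gives $L\le C+L/2$, with $C$ independent of $\zeta$.

Letting $\zeta\to0$ in (9) and using (8) again, we get
$$U_j=\rho\,\mu_0*u_j+(1-\rho)\,\mu_0*U_j+O(e^{-t/3}).$$

*Step 3: copying.* The error term is also bounded by $1$, so it is $O(e^{-\delta t})$ for every $\delta\in(0,\frac13]$. Choose $\delta$ with $(1-\rho)\mathbb EX^{-\delta}<1$. Iterating the last display gives $U_j=\mu*u_j+O(e^{-\delta t})$. Now apply the Lipschitz function $f$. ∎

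In the depth case we apply Proposition 4 to $u_j$ and the $D$-walk. In the distance case we apply it to the reflected functions $t\mapsto u_j(-t)$ and the $S$-walk. We verify its hypotheses almost surely.

**Hypothesis (A).** This follows from Lemma 5, with $\varepsilon=|\gamma|/2$.

**Hypothesis (B), depth.** We have $\alpha_j(i)\le\mathbf 1\{D_i\ge j\}$. So for $s>0$,
$$\sup_te^{-st}U_j(t)\le b\int e^{-sz}\mathbf 1\{D_{\lfloor e^z\rfloor}\ge j\}\,dz.$$
If $D_n\ge j\ge1$, then $\pi_{\mathbf l}(n)\ge1$ for some $\mathbf l\in[k]^{j-1}$. By (3), the expectation of the right side is at most
$$bk^{j-1}\int e^{-sz}\,\mathbb P(V_{j-1}\le z)\,dz=\frac bs\,e^{(j-1)K(s)}.$$
Markov's inequality and Borel–Cantelli give (B), at the cost of a factor $j^2$.

**Hypothesis (B), distance.** Here $X$ is uniform and $\alpha_j(i)\le\mathbf 1\{S_i\le j+1\}$. For $0<s<\rho$,
$$\sup_te^{st}U_j(t)\le\int e^{sz}\mathbf 1\{S_{\lfloor e^z\rfloor}\le j+1\}\,dz.$$
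By (3), a word of length $j+1$ leads from $\lfloor e^z\rfloor$ to $0$ only if $e^{z-V_{j+1}}\le I_{j+1}+1$. So the expectation is at most
$$s^{-1}k^{j+1}\mathbb E\big[(I_{j+1}+1)e^{sV_{j+1}}\big]=O\big((j+1)e^{jK(-s)}\big).$$
We used $\mathbb E[I_1e^{sV_1}]=\sum_rr\rho(1-\rho)^{r-1}(1-s)^{-r}<\infty$. Conclude as before.

**Hypothesis (C).** We look ahead a fixed number of steps, as in [6, 8]. In this paragraph $u_j$ denotes the reflected function in the distance case.

Fix $\eta>0$. The function $T^rg_0$ is nondecreasing. By Lemma 3, we can therefore fix $r$ such that $T^rg_0\ge\frac34$ on $[(\gamma+\eta)r,\infty)$.

Iterate Lemma 5, using (4) and $\mathbb Ee^{\delta Y}<\infty$. This gives $t_0>0$ such that, for all $j$,
$$|u_{j+r}-T^ru_j|(t)\le\tfrac14$$
when $t\ge t_0$ in the depth case, and when $t\le-t_0$ in the distance case.

Call $(j,z)$ *good* if $u_j\ge\frac12$ on $[z,\infty)$. In the depth case, $(0,t_0)$ is good because $u_0\equiv1$. If $(j,z)$ is good and $z\ge t_0$, then $(j+r,z+(\gamma+\eta)r)$ is good.

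In the distance case, $u_j\equiv1$ on $[-t_0,\infty)$ for all $j>e^{t_0}+1$. So the same induction works, starting from such a $j$ and $z=-t_0$. In both cases we obtain (C) with $2\eta$ in place of $\eta$.

**Conclusion.** Proposition 4 supplies a random $w\in(0,\infty)$. Put $W=|\gamma|^{3/2}w$.

In the depth case, write $\theta\gamma j=\theta\log n-\frac32\log\log n+y$. Uniformly for bounded $y$,
$$\theta(\log n-m_j)=-y+\tfrac32\log\gamma+o(1).$$
Hence (7) gives, almost surely,
$$\mathbb P(D_n<j\mid\mathcal F_{n-1})=1-\phi(We^{-y})+o(1)=\mathbb P\big(\log(WZ)+G<y\mid W\big)+o(1).\tag{10}$$

In the distance case, write $\theta|\gamma|j=\theta\log n+\frac32\log\log n-y$. Then $\theta(-\log n-m_j)=-y+\frac32\log|\gamma|+o(1)$. So $\mathbb P(S_n>j\mid\mathcal F_{n-1})$ also equals the right side of (10).

The comparison laws in Theorem 2 are integer-valued and tight around their centres. Approximation of distribution functions on bounded windows therefore implies approximation in total variation. This proves the conditional statements, and averaging proves the unconditional ones. ∎

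## 5. The height: proof of Theorem 2(i)

Here $\kappa,\theta,\gamma,m_r,M_r,\phi$ refer to the $H$-walk, and all constants are deterministic.

### 5.1 Setup

Let $\psi_r(z)=\mathbb P(M_r\le z)$. Since steps are positive, $\psi_r(z)$ is nonincreasing in $r$.

Consider a point at $0$ in the construction of Section 2.2, together with all the points it produces in later rounds. Start an independent $H$-walk from each of them. For $r\ge1$, let $\chi_r(z)$ be the probability that one of these walks has a particle of generation $r-1$ in $(-\infty,z]$. The Poisson construction gives
$$1-\psi_r=e^{-k\rho\,\nu*\chi_r},\qquad 1-\chi_r=(1-\psi_{r-1})\,e^{-(1-\rho)\,\nu*\chi_r}.\tag{11}$$
In particular,
$$1-\chi_r=(1-\psi_{r-1})(1-\psi_r)^{(1-\rho)/k\rho},$$
so $\chi_r\le C\psi_{r-1}$. Both $\psi_r$ and $\chi_r$ are nondecreasing in $z$ and vanish for $z<0$. Set $\psi_\infty=\chi_\infty=0$.

Fix constants $a>1$, $q\in(1,2)$, $\varepsilon\in(0,\frac15)$ and $\Gamma>\gamma$ such that
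$$aq<\theta,\qquad q(1-\varepsilon)>1,\qquad a\Gamma+\kappa(a+\varepsilon)<0.\tag{12}$$
To see that they exist, take $a=\theta-2h$, $aq=\theta-h$ and $\varepsilon=h^{3/2}$, with $h$ small. Then $q\ge1+h/\theta$. By (1), $a\gamma+\kappa(a+\varepsilon)=-\gamma h^{3/2}+O(h^2)<0$. Finally take $\Gamma$ close to $\gamma$.

We use two kinds of depth function $d$, each attached to a starting time $N$.

- The *true depth* is $d=D$, with any $N\ge0$.
- The *block depth*, for $N\ge R\ge1$, has $d_i=-\infty$ for $i\le N-R$ and $d_i=0$ for $N-R<i\le N$. For $n>N$, put $d_n=1+\max_\ell d_{\pi_\ell(n)}$.

In both cases $d_{\pi_\ell(i)}\le d_i\le D_i$ for all $i$. Define
$$\Sigma_n=\sum_{i\le n}e^{a\Gamma d_i}(i+1)^{-a-\varepsilon}.$$

**Lemma 6.** *For the true depth, $\mathbb E\Sigma_\infty<\infty$. For each $R$ there are arbitrarily large $N$ for which the block depth satisfies $\mathbb E\Sigma_\infty\le CRN^{-a-\varepsilon}$.*

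*Proof.* By (3), for $M\ge1$,
$$\sum_n(n+1)^{-a-\varepsilon}\sum_{\mathbf l\in[k]^j}\mathbb P(\pi_{\mathbf l}(n)\ge M)\le k^j\,\mathbb E\sum_{n\ge Me^{V_j}}(n+1)^{-a-\varepsilon}\le CM^{1-a-\varepsilon}e^{j\kappa(a+\varepsilon)}.$$
After multiplication by $e^{a\Gamma j}$, this is summable in $j$, by (12). Taking $M=1$ proves the first claim.

For the block depth, $d_n=j$ requires a word of length $j$ leading from $n$ into $(N-R,N]$. Let $M\ge R$, and let $N$ range over $[2M,3M)$. All these blocks lie above $M$, and each vertex belongs to at most $R$ of them. So the average of $\mathbb E\Sigma_\infty$ over these $N$ is at most $CRM^{-a-\varepsilon}$. ∎

The next lemma controls the effect of integer labels without any smoothness of the density. Let
$$\Delta_n=\sup_{y\ge n}\Big|\sum_{n<v\le y}p(v,n)-\nu\big([0,\log(y/n)]\big)\Big|.$$

**Lemma 7.** $\sum_{n=1}^N\Delta_n\le CN^{4/5}$.

*Proof.* Let $\Omega=1/X$ and $\varsigma(z)=\lceil z\rceil-z-\frac12$. Then $\nu([0,\log z])=\mathbb E[\Omega;\Omega\le z]$. The sum in $\Delta_n$ is the expected number of integers $v\le y$ in $[n\Omega,(n+1)\Omega)$. This interval contains exactly $\Omega+\varsigma((n+1)\Omega)-\varsigma(n\Omega)$ integers.

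The point $y$ lies in the interval with probability at most $b/y$, and in that case the interval contains at most $2y/n$ integers. Hence
$$\Delta_n\le\delta_n+\delta_{n+1}+2b/n,\qquad \delta_n=\sup_z\big|\mathbb E[\varsigma(n\Omega);\Omega\le z]\big|.$$

Fix $z\in(1,\infty]$. The density of $\Omega$ at $y>1$ is at most $by^{-2}$. So $\Omega\bmod1$, restricted to $\{\Omega\le z\}$, has a density $\varphi\le2b$. The Fourier series of $\varsigma$ and Parseval's identity give
$$\big|\mathbb E[\varsigma(n\Omega);\Omega\le z]\big|\le\sum_{l\ge1}|\hat\varphi(ln)|/l.$$
Sum this over $n\le N$. For $l\le N$ apply Cauchy–Schwarz in $n$, and for $l>N$ apply it in $l$. The total is at most $C\sqrt N\log(2N)$, uniformly in $z$.

Restricting the supremum in $\delta_n$ to $M$ equally spaced quantiles of $\Omega$ changes it by at most $1/M$. Thus
$$\sum_{n\le N}\delta_n\le N/M+CM\sqrt N\log(2N).$$
Take $M=\lceil N^{1/4}\rceil$. ∎

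### 5.2 An approximate martingale

Fix $x\in\mathbb R$ and a target level $J>N$. Let $\tau=m_J+x$ and $n^*=\lfloor e^\tau\rfloor$. We take $J$ large enough that $n^*\ge N$.

For $d\in\{-\infty,0,\dots,J-1\}$, write $\chi(d,v)=\chi_{J-d}(\tau-\log v)$. By (1) and (2), for both $a'=a$ and $a'=aq$,
$$\chi(d,v)+\psi_{J-d-1}(\tau-\log v)\le C\big(e^{x+\Gamma d}/v\big)^{a'}.\tag{13}$$

On the event $\{\max_{i\le n}d_i<J\}$, define
$$c_i(v)=k\rho\,\chi(d_i,v)+(1-\rho)\sum_\ell\chi(d_{\pi_\ell(i)},v)\qquad(i\le n),$$
$$\Lambda_n=\sum_{i\le n}\sum_{v>n}p(v,i)\,c_i(v),\qquad \Pi_n=e^{-\Lambda_n}.$$
Off this event set $\Pi_n=0$. Since $\chi(d,v)=0$ for $v>n^*$, we have
$$\Pi_{n^*}=\mathbf 1\Big\{\max_{i\le n^*}d_i<J\Big\}.$$

**Lemma 8.** *There are $C,c>0$, independent of $x,J,N,R$, such that for every $L>0$,*
$$\mathbb E\Big|\mathbb P\Big(\max_{i\le n^*}d_i<J\ \Big|\ \mathcal F_N\Big)-e^{-\Lambda_N}\Big|\le\frac{e^{ax}\,\mathbb E\Sigma_\infty}L+\frac{C(L+L^q)}{(N+1)^c}.\tag{14}$$

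*Proof.* Let $N<n\le n^*$, and write $\mathbb E'$ for expectation given $\mathcal F_{n-1}$. Put
$$Q_n=\mathbb E'\big[(e^{x+\Gamma d_{\pi_1(n)}}/n)^a\big].$$
Copying cannot increase $d$, and $p(n,i)\le b/n$. Therefore
$$Q_n\le b\,e^{ax}\Sigma_{n-1}\,n^{\varepsilon-1}.\tag{15}$$
We claim that
$$|\mathbb E'\Pi_n-\Pi_{n-1}|\le C(Q_n^q+\Delta_nQ_n).\tag{16}$$

We may assume $\Pi_{n-1}>0$. Let $\bar\chi=\mathbb E'\chi(d_{\pi_1(n)},n)$, so that $\sum_{i<n}p(n,i)c_i(n)=k\bar\chi$. Then
$$\Pi_n=\Pi_{n-1}e^{k\bar\chi}B,\qquad \Pi_{n-1}e^{k\bar\chi}\le1,$$
where $B=\exp(-\sum_{v>n}p(v,n)c_n(v))$ if $d_n<J$, and $B=0$ otherwise. It suffices to compare $\mathbb E'B$ with $e^{-k\bar\chi}$.

Put $z=\tau-\log n\ge0$ and
$$\eta_\ell=\psi_{J-1-d_{\pi_\ell(n)}}(z),\qquad P=\prod_\ell\exp\Big(-(1-\rho)\big(\nu*\chi_{J-d_{\pi_\ell(n)}}\big)(z)\Big).$$
Given $\mathcal F_{n-1}$, the $\eta_\ell$ are independent and identically distributed. Also $\psi_{J-d_n}(z)=\max_\ell\eta_\ell$.

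*Replacing sums by integrals.* The function $\chi(d,\cdot)$ is nonincreasing. Integrating over its level sets gives
$$\Big|\sum_{v>n}p(v,n)\chi(d,v)-(\nu*\chi_{J-d})(z)\Big|\le\Delta_n\,\chi(d,n).$$
Let $B'=(1-\max_\ell\eta_\ell)P$. If $d_n=J$, then $B=B'=0$. Otherwise apply the last display, the first identity in (11), and (13). This gives
$$\mathbb E'|B-B'|\le C\Delta_nQ_n.$$

*Removing the interaction between parents.* Let $B''=P\prod_\ell(1-\eta_\ell)$. Then
$$0\le B'-B''\le\sum_\ell\eta_\ell-\max_\ell\eta_\ell\le\sum_{\ell<\ell'}\eta_\ell\wedge\eta_{\ell'}.$$
By (13) with $a'=aq$, we have $\mathbb E'\eta_1^{1/q}\le CQ_n$. Conditional independence, Markov's inequality and $q<2$ give
$$\mathbb E'(\eta_1\wedge\eta_2)\le\int_0^\infty\big(1\wedge CQ_ny^{-1/q}\big)^2dy\le CQ_n^q.$$

*The remaining product.* The second identity in (11) gives $B''=\prod_\ell(1-\chi(d_{\pi_\ell(n)},n))$. Hence
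$$\mathbb E'B''=(1-\bar\chi)^k=e^{-k\bar\chi}+O(\bar\chi^2).$$
Since $\bar\chi\le1\wedge CQ_n$, the error is $O(Q_n^q)$. This proves (16).

Now stop at the first $n\ge N$ with $e^{ax}\Sigma_n>L$, or at $n^*$ if that comes first. By (15) and (16), the total absolute drift up to this time is at most
$$C\sum_{n>N}\big(L^qn^{-q(1-\varepsilon)}+L\Delta_nn^{\varepsilon-1}\big)\le C(L+L^q)(N+1)^{-c}.$$
Here we used (12), Lemma 7 and $\varepsilon<\frac15$. The process stops before $n^*$ with probability at most $e^{ax}\mathbb E\Sigma_\infty/L$. Since $0\le\Pi_n\le1$, this proves (14). ∎

### 5.3 Passing to the limit

Keep $N$ and $x$ fixed, and let $J\to\infty$. By (B1), (1) and (11),
$$\chi(d,v)\to\Xi\big((e^{x+\gamma d}/v)^\theta\big),\qquad \Xi(z)=1-\big(1-\phi(e^{\theta\gamma}z)\big)\big(1-\phi(z)\big)^{(1-\rho)/k\rho}.$$
The function $\Xi$ is positive and increasing on $(0,\infty)$. As $z\downarrow0$, it is asymptotic to a positive multiple of $z\log(1/z)$.

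By (13) and dominated convergence, $\Lambda_N\to\Lambda_N(x)$, where $\Lambda_N(x)$ is the same sum with each $\chi$ replaced by its limit. Let
$$\mathcal A_{J,x}=\{H_{\lfloor\exp(m_J+x)\rfloor}<J\}.$$
Steps 1 and 2 use the true depth.

**Step 1: an upper bound.** Apply (14) with $N=0$ and $L=e^{ax/2}$. By (13), $\Lambda_0\le Ce^{ax}$. Hence
$$\lim_{x\to-\infty}\liminf_{J\to\infty}\mathbb P(\mathcal A_{J,x})=1.\tag{17}$$
Since $m_J-\gamma J\to\infty$, it follows that
$$e^{\gamma H_N}/N\to0\quad\text{in probability.}\tag{18}$$

**Step 2: convergence.** In (14), let $J\to\infty$, then $N\to\infty$, then $L\to\infty$. By Lemma 6,
$$\lim_{N\to\infty}\limsup_{J\to\infty}\mathbb E\big|\mathbb P(\mathcal A_{J,x}\mid\mathcal F_N)-e^{-\Lambda_N(x)}\big|=0.\tag{19}$$

Let $\Theta\in[0,1]$ be a weak subsequential limit of $\mathbf 1_{\mathcal A_{J,0}}$ in $L^2(\mathcal F_\infty)$. Write $\Theta=e^{-w}$, with $w\in[0,\infty]$. Since $\mathcal F_N$ is finite, $\mathbb P(\mathcal A_{J,0}\mid\mathcal F_N)\to\mathbb E[\Theta\mid\mathcal F_N]$ along the subsequence. By (19) and martingale convergence, $e^{-\Lambda_N(0)}\to e^{-w}$ in $L^1$.

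Every argument of $\Xi$ in the sum $\Lambda_N(0)$ is at most $(e^{\gamma H_N}/N)^\theta$. Also $\Xi(e^{\theta x}z)/\Xi(z)\to e^{\theta x}$ as $z\downarrow0$. So (18) gives $\Lambda_N(x)/\Lambda_N(0)\to e^{\theta x}$ in probability. Together with (19), this yields
$$\mathbb P(\mathcal A_{J,x})\to\mathbb E\exp(-we^{\theta x}).\tag{20}$$
The convergence is locally uniform, by monotonicity in $x$. By (17), $w<\infty$ almost surely.

**Step 3: positivity of $w$.** Choose $A$ such that $\mathbb P(2/A\le X\le1-1/A)\ge\frac12$. Fix $R$. Use the block depth, with $N\to\infty$ along the sequence in Lemma 6, and take $x=\log(AN)$ and $L=1$. The right side of (14) is then $O(N^{-\varepsilon}+N^{-c})$.

Suppose $2/A\le X\le1-1/A$ and $N$ is large. Then at least $R$ integers $v\in(N,AN]$ satisfy $\lfloor vX\rfloor\in(N-R,N]$. Consequently
$$\Lambda_N(x)\ge k\rho\,\Xi(1)\sum_{N-R<i\le N}\ \sum_{N<v\le AN}p(v,i)\ge k\rho\,\Xi(1)R/2.$$
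Since $d\le D$, (14) and (20) give
$$\mathbb P(w=0)\le\lim_{J\to\infty}\mathbb P(\mathcal A_{J,x})\le e^{-k\rho\,\Xi(1)R/2}+o(1)\qquad(N\to\infty).$$
As $R$ is arbitrary, $w>0$ almost surely.

Finally, put $W_H=\gamma^{3/2}w$ and take $x=\log n-m_J$ in (20). The computation leading to (10) now proves Theorem 2(i). ∎

## 6. The uniform circuit: proof of Theorem 1(d)–(f)

Let $\iota_i$ be adapted indicators with conditional means $P_i$. Then $\exp(\sum_{i\le n}(\iota_i-2P_i))$ is a supermartingale, because $e-1<2$. Hence
$$\mathbb P\Big(\exists n:\ \sum_{i\le n}\iota_i>2\sum_{i\le n}P_i+y\Big)\le e^{-y}.\tag{21}$$

### Proof of (f)

We use the $D$-walk, for which $e^{m_j}=(j+1)^{3/(2(\lambda-1))}e^{j/\lambda}$. Let $N_j(n)=\#\{0\le i<n:D_i<j\}$. Then
$$\mathbb P(D_n\le j\mid\mathcal F_{n-1})=(N_j(n)/n)^k=1-u_{j+1}(\log n).$$
For an integer $y\ge1$, let $n_j=\lceil ye^{m_{j+1}}\rceil$. Section 4 shows that almost surely
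$$N_j(n_j)/n_j\to\varepsilon_y:=\big(1-\phi(wy^\theta)\big)^{1/k}.$$
Here $\varepsilon_y>0$, and $\varepsilon_y\to0$ as $y\to\infty$.

Apply (21) and Borel–Cantelli. Almost surely, for each $y$, for all large $j$ and all $n\ge n_j$,
$$N_j(n)-N_j(n_j)\le2\sum_{n_j\le i<n}(N_j(i)/i)^k+j.$$
As long as $N_j(i)\le2N_j(n_j)$, the right side is at most
$$2^{k+2}N_j(n_j)^kn_j^{1-k}+j\le\big(2^{k+2}\varepsilon_y+o(1)\big)N_j(n_j).$$
Suppose $2^{k+2}\varepsilon_y<1$. Induction on $n$ then shows that the bound $2N_j(n_j)$ is never exceeded. Therefore
$$y\varepsilon_y-o(1)\le e^{-m_{j+1}}N_j(n_j)\le e^{-m_{j+1}}N_j(\infty)\le y\varepsilon_y(1+2^{k+2}\varepsilon_y)+o(1).$$

Letting $y\to\infty$, we obtain a random $A\in(0,\infty)$ such that almost surely
$$N_j(n)\sim N_j(\infty)\sim Ae^{m_j}\qquad\text{whenever }j\to\infty\text{ and }ne^{-m_j}\to\infty.\tag{22}$$
Layer $j$ has $N_{j+1}(\infty)-N_j(\infty)\sim(e^{1/\lambda}-1)Ae^{m_j}$ vertices. ∎

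### Proof of (d)

Let $n_0=\lceil n/2\rceil$. The count $N_j$ stays constant as long as no new vertex has depth at most $j$. Hence
$$\mathbb P\Big(\min_{n_0\le i\le n}D_i>j\ \Big|\ \mathcal F_{n_0-1}\Big)=\prod_{i=n_0}^n\Big(1-\big(N_j(n_0)/i\big)^k\Big).$$
Write
$$j=(1-\tfrac1k)\lambda\log n-\tfrac{3\lambda}{2(\lambda-1)}\log\log n-\tfrac\lambda ky,$$
with $y$ bounded. Then $e^{km_j}\sim c\,n^{k-1}e^{-y}$ for a constant $c>0$, so (22) applies to $N_j(n_0)$. Also $n^{k-1}\sum_{i=n_0}^ni^{-k}\to(2^{k-1}-1)/(k-1)$.

The product is therefore almost surely $\exp(-e^{\xi_4-y})+o(1)$, where
$$e^{\xi_4}=cA^k\,\frac{2^{k-1}-1}{k-1}.$$
Take expectations and conclude as after (10). ∎

### Proof of (e)

We use layered induction, as for balanced allocations [4]. Let
$$s_n=\sigma\log n+\tfrac{3\sigma}{2(1-\sigma)}\log\log n,\qquad v_j(n)=\tfrac1n\#\{0\le i<n:S_i>j\}.$$
Then $\mathbb P(S_n>j+1\mid\mathcal F_{n-1})=v_j(n)^k$.

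Fix $\eta>0$. By the conditional form of Theorem 2(iii), there are constants $B,i_0>0$ such that the following event has probability at least $1-\eta$. For all $i\ge i_0$,
$$v_j(i)\le\tfrac18\ \text{ if }j\ge s_i+B,\qquad v_j(i)\ge\tfrac12\ \text{ if }j\le s_i-B.$$
The statements below hold on this event, outside a further event of probability $o(1)$.

*Upper bound.* Let $j_0=\lceil s_n+B\rceil$ and $\bar v_j=\max_{i\le n}v_j(i)$. By [8, Theorem 2], $\max_{i\le\sqrt n}S_i\sim\frac\sigma2\log n$ in probability. So $v_j(i)=0$ for $i\le\sqrt n$ and $j\ge j_0$. In particular $\bar v_{j_0}\le\frac18$.

By (21), simultaneously for $j_0\le j\le n$ and $i\le n$,
$$v_{j+1}(i)\le2\bar v_j^{\,k}+(\log n)^2/i.\tag{23}$$
Hence $\bar v_{j+1}\le2\bar v_j^{\,k}+n^{-1/3}$. By induction,
$$4\bar v_{j_0+r}\le\max\big(2^{-k^r},\,8n^{-1/3}\big).$$
So $\bar v_{j_1}\le2n^{-1/3}$ for $j_1=j_0+\lceil\log_k\log n\rceil$.

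One more use of (23) gives $\sum_{i\le n}v_{j_1+1}(i)^k\le n^{-1/4}$. This sum is the compensator of $\#\{i\le n:S_i>j_1+2\}$. Stopping before the compensator exceeds $n^{-1/4}$ and applying Markov's inequality gives $\max_{i\le n}S_i\le j_1+2$.

*Lower bound.* Let $n_r=\lceil n(1-2^{-r-1})\rceil$ and $j_*=\lfloor s_{n_0}-B\rfloor$. Put
$$y_r=\tfrac1n\#\{i<n_r:S_i>j_*+r\}.$$
Define $z_0=\frac14$ and $z_{r+1}=2^{-r-4}z_r^k$. Then $y_0\ge z_0$, and $z_r\ge e^{-Ck^r}$ for all $r$. So $z_r\ge n^{-1/2}$ for all $r\le r_*:=\lfloor\log_k\log n-C'\rfloor$, with a suitable constant $C'$.

Let $r<r_*$, and condition on $\mathcal F_{n_r-1}$ with $y_r\ge z_r$. Each vertex of $[n_r,n_{r+1})$ independently has probability at least $z_r^k$ of choosing all its parents in the set counted by $y_r$. The expected number that do so is at least $2nz_{r+1}$. By Chernoff's bound, $y_{r+1}\ge z_{r+1}$ except with probability $e^{-\sqrt n/4}$.

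Hence $y_{r_*}>0$, so $\max_{i\le n}S_i>j_*+r_*$. Both bounds equal $s_n+\log_k\log n+O(1)$, and $\eta$ was arbitrary. ∎
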